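# Mechanism Design under Limited Computation: Algorithmic Implementation without Loss of Welfare

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much welfare must be given up to incentives when the designer can only run polynomial-time algorithms. Our solution concept is algorithmic implementation: the guarantee must hold on a set of strategies, and any other strategy must be replaceable in polynomial time by a dominating one from that set. Assuming quasi-linear utilities and succinctly described valuations, we show that every polynomial-time approximation ratio for welfare is attained, up to an exponentially small loss, by a finite polynomial-time mechanism. For combinatorial auctions with submodular bidders and $m$ items, this raises the best known guarantee from $\Omega(1/(\log\log m)^3)$ to the optimal $1-1/e-\varepsilon$. To this end, we treat computing power as Pram and Schipper treat awareness: as a level that can be hidden but not feigned, and whose disclosure is rewarded. The rewards can be financed so that there is no deficit, or so that participation is voluntary. We do not obtain both at once.

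## 1 Introduction

A central question of algorithmic mechanism design is whether strategic agents make optimization harder. For truthful mechanisms they do. Welfare in combinatorial auctions with submodular bidders can be approximated within $1-1/e-\varepsilon$ in polynomial time [23]. Yet under standard complexity assumptions, polynomial-time truthful mechanisms lose a polynomial factor [9]. Combinatorial public projects show a similar gap [19].

Babaioff, Lavi and Pavlov [4] proposed a weaker requirement, *algorithmic implementation*. Agents need not have a dominant strategy. Instead, the designer names a set of strategies on which her guarantee holds, and supplies an efficient way to turn any other strategy into a dominating one from the set. They gave a general conversion of algorithms into mechanisms for single-value domains, with a logarithmic loss. Cai, Thomas and Weinberg [6] obtained an $O((\log\log m)^3)$-approximation for submodular bidders. To our knowledge, it has remained open whether a constant factor is possible there and, more generally, whether algorithmic implementation is as powerful as approximation without incentives. We show that it is.

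The idea comes from mechanism design under unawareness. In Pram and Schipper [20], an agent can understate her awareness level but cannot overstate it. The designer attaches to each level a reward that covers the worst possible effect of disclosure, charges the reward to the other agents, and runs a Vickrey-Clarke-Groves (VCG) mechanism at the pooled level. We let levels measure computing power. A false bid at one level will be dominated by a true bid at the next.

With unbounded messages this would be trivial, since one could pay each agent any number she names. This is the kind of construction that Jackson [13] criticized. The difficulty is to have a finite mechanism that runs in polynomial time on every play. There is then a highest level, at which a false bid must be dominated without any further reward. So the levels must meet two opposing demands. Each must be reachable in polynomial time from an arbitrary, possibly faulty, strategy for the level below. The highest must be as hard as exact optimization, so that an agent who reaches it can be made to compute the VCG outcome. Computing permanents of growing order meets both demands.

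Three qualifications delimit the result.

- Valuations are given by short descriptions such as circuits, as in the computational hardness results of [9, 19].
- Our improvement step is randomized and may run the agent's tentative strategy on other histories. The advice of [6] is more restrictive, as it revises one action at a time. We make no claim about that variant.
- The mechanism of [6] has both voluntary participation and no deficit. The solution concept requires neither, and we obtain one or the other.

## 2 Model

### 2.1 Payoff Types with Limited Computation

Fix a size parameter $N$; "polynomial" means polynomial in $N$. There is a set $I$ of $n$ agents, with $2\le n\le N$. The set of outcomes $X\subseteq\{0,1\}^N$ contains a known status quo, and membership in $X$ is decidable in polynomial time.

A payoff type is a string $t_i\in T:=\{0,1\}^N$. Agent $i$'s value $v_i(x,t_i)\in\{0,1,\dots,H\}$ is computable in polynomial time and is zero at the status quo. The bound $H$, with $1\le H\le 2^N$, is public. Agents maximize expected value plus net transfers.

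Two types of an agent are *equivalent* if they give the same value to every outcome. A bid is *false* if it is not equivalent to the agent's type. Welfare guarantees are required on a domain $\mathcal D\subseteq T^n$ that is closed under equivalence, but agents may bid any string. Let $\mathrm{OPT}(\mathbf t):=\max_{x\in X}\sum_i v_i(x,t_i)$.

A *decision* for a bid profile $\mathbf b$ consists of an outcome $x\in X$ and payments $p_i$ with $0\le p_i\le v_i(x,b_i)$. Whatever her type, an agent's payoff from a decision lies in $[-H,H]$. A *direct mechanism* maps bid profiles to decisions. We are given two of them.

- The *fallback* $f$ runs in randomized polynomial time. It need not have any incentive property. An approximation algorithm with zero payments is an example.
- The *benchmark* $g$ is deterministic, is truthful in dominant strategies on all of $T$, and is computable in polynomial time with a $\#\mathrm P$ oracle.

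The VCG mechanism with Clarke payments is a benchmark. Indeed, the lexicographically first welfare-maximizing outcome and the Clarke payments can be found by binary search with an NP oracle.

**Example 1** Two licenses are for sale, and the bidders have the following submodular values.

| | East | West | Both |
|---|---|---|---|
| Bidder 1, type $t'$ | 4 | 6 | 10 |
| Bidder 1, type $t''$ | 6 | 9 | 15 |
| Bidder 2 | 5 | 10 | 10 |

Let $f$ award first East and then West to the bidder with the larger marginal bid. Bidder 1 wins West by bidding $t'$ and East by bidding $t''$. For type $t'$ to be truthful, West must cost at most 2 more than East. For type $t''$, it must cost at least 3 more. So no payments make this algorithm truthful. □

We now state the solution concept of [4], making the model of computation explicit. A dynamic mechanism is *polynomially bounded* if, on every play, the total length of all messages and the mediator's running time are polynomial.[^1] Such a mechanism is a finite game. A strategy *dominates* another if its expected payoff is at least as large against all strategies of the opponents, and larger against some. It *strictly dominates* if its expected payoff is always larger.

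**Definition 1 (Algorithmic Implementation)** A polynomially bounded mechanism is an *algorithmic implementation of an $\alpha$-approximation* if there are sets of strategies $D_i(t_i)$ such that:

1. For every $\mathbf t\in\mathcal D$, every strategy profile in $\prod_i D_i(t_i)$ yields expected welfare at least $\alpha\,\mathrm{OPT}(\mathbf t)$.
2. There is a randomized polynomial-time *improvement step* which, given $t_i$ and oracle access to a pure strategy $s_i$, plays a strategy in $D_i(t_i)$. This strategy dominates $s_i$ whenever $s_i\notin D_i(t_i)$.

In our mechanism, $D_i(t_i)$ is the set of all strategies, pure or mixed, that never make a false bid.

[^1]: We count a uniform draw from $\{1,\dots,r\}$ as taking time polynomial in $\log r$.

### 2.2 Dynamic Certification Mechanisms

Valiant [22] showed that computing the permanent of a 0/1 matrix is $\#\mathrm P$-complete under polynomial-time Turing reductions. Padding a matrix with an identity block preserves its permanent. Hence there are polynomially bounded integers $K\ge2$ and $Q\ge1$, and a polynomial-time procedure $G$, such that $G$ computes $g(\mathbf b)$ from at most $Q$ adaptively chosen permanents of $K\times K$ matrices with 0/1 entries. The *levels* are $1,\dots,K$. Set

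$$\eta:=2^{-N},\qquad \gamma:=\frac{\eta}{2nH2^N},\qquad \delta:=\frac1{16(K+1)},\qquad B:=2H,\qquad F:=\frac{KB}{\delta}.$$

Fix a public prime

$$q>\max\{K!,\ K^3/\delta,\ 16nQK^3H/\gamma\}$$

with polynomially many bits. One can be found in expected polynomial time. Permanents are taken over the field $\mathbb F_q$. Since $q>K!$, this determines the integer permanents that $G$ needs.

An agent *defends* the claim $\operatorname{per}M=c$, for a $k\times k$ matrix $M$, by the protocol of Lund, Fortnow, Karloff and Nisan [16].

- If $k=1$, the mediator checks the claim directly.
- Otherwise, let $M^j$ be $M$ without row 1 and column $j$. Let $A(z)$ be the matrix of polynomials of degree at most $k-1$ with $A(j)=M^j$ for $j=1,\dots,k$. The agent sends a polynomial $\psi$ of degree at most $(k-1)^2$. The mediator rejects unless $c=\sum_jM_{1j}\psi(j)$. He then draws $r\in\mathbb F_q$ uniformly, and the agent defends $\operatorname{per}A(r)=\psi(r)$.

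**Lemma 1 ([16])** *Let $k\le K$.*

*(a) With an oracle for permanents of order at most $k-1$, an agent can compute $\operatorname{per}M$ and defend it in polynomial time, and is accepted with certainty.*

*(b) Whatever the agent does, a false claim is accepted with probability at most $K^3/q$.*

*Proof.* (a) She computes $\operatorname{per}M=\sum_jM_{1j}\operatorname{per}M^j$. In each round she sends $\psi(z)=\operatorname{per}A(z)$, which she interpolates from at most $(k-1)^2+1$ values.

(b) If the current claim is false and the check is passed, then $\psi\ne\operatorname{per}A$. The next claim is then true for at most $(k-1)^2$ values of $r$. There are fewer than $k$ rounds. □

Define the reward for a level recursively by $\mu(1):=0$ and $\mu(\ell+1):=\mu(\ell)+B$. Each increment bounds the difference between an agent's payoffs from any two decisions.

**Definition 2 (Dynamic Certification Mechanism)** Fix $\theta\in\{0,1\}$. The mechanism proceeds as follows.

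*Stage 1:* Simultaneously and privately, each agent reports a bid $b_i\in T$ and a level $\ell_i\in\{1,\dots,K\}$.

*Stage 2:* Each agent is tested in private. She receives an independent uniform matrix in $\mathbb F_q^{\ell_i\times\ell_i}$, states its permanent, and defends the claim. She *fails* if it is rejected.

*Stage 3:* The mediator announces $\mathbf b$ and the pooled level $\max_i\ell_i$. He calls on the agents who reported level $K$, in order of their indices, until one succeeds. With each, he runs $G$ on $\mathbf b$ and asks her to state and defend every permanent. She *succeeds* if all her claims are accepted and $G$ returns a decision within its bounds on time and queries. Otherwise she *fails*. If an agent succeeds, the returned decision is the *provisional decision*. If none does, or none is called on, the provisional decision is a fresh draw of $f(\mathbf b)$.

*Stop:* With probability $1-\eta$, the provisional decision is implemented. Otherwise the mediator runs a *price experiment*. He draws, uniformly and independently, an agent $j$, a string $x\in\{0,1\}^N$ and a price $\pi\in\{\frac12,\frac32,\dots,H-\frac12\}$. If $x\in X$ and $v_j(x,b_j)>\pi$, he implements $x$ and charges $\pi$ to agent $j$. If not, he implements the status quo.

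In either case, agent $i$ also receives

$$\mu(\ell_i)-\frac{\theta}{n-1}\sum_{j\ne i}\mu(\ell_j)-F\cdot(\text{number of stages in which $i$ failed}).\tag{1}$$

The parameter $\theta$ determines who finances the rewards. It has no effect on incentives. Every stage takes polynomial time, so the mechanism is polynomially bounded. By Lemma 1(b), under any strategy profile, some false claim is accepted in Stage 3 with probability at most

$$\sigma:=\frac{nQK^3}{q}\le\frac{\gamma}{16H}\le\eta.\tag{2}$$

## 3 Implementation without Loss

The first result does not refer to welfare. It shows that the computational efficiency of $f$ can be combined with the incentives of $g$.

**Theorem 1** *The dynamic certification mechanism has the following properties.*

*(a) Under any strategy profile, with probability at least $1-2\eta$, it implements $g(\mathbf b)$ or a fresh draw of $f(\mathbf b)$.*

*(b) There is a randomized polynomial-time algorithm which, given $t_i$ and oracle access to a pure strategy $s$, outputs a pure strategy that bids $t_i$ and runs in polynomial time with oracle $s$. If $s$ makes a false bid, the output strictly dominates $s$ with probability at least $1-2^{-N}$. The mixed strategy given by the distribution of the output also strictly dominates $s$.*

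*Proof.* Part (a) follows from (2), since a successful run of $G$ with only true claims returns $g(\mathbf b)$.

For part (b), fix agent $i$, her type $t_i$, and a pure strategy $s$ with bid $b_i$ and level $k$. Let $\varphi$ be the probability that $s$ fails in Stage 2. She observes nothing about the others before Stage 3, so $\varphi$ depends on $s$ alone.

Fix any strategies of the opponents. By linearity we may take them to be pure. Their bids and levels then do not depend on $i$'s strategy, and we can drop the second term of (1). The rest of her expected payoff is the expectation of

$$Z:=(1-\eta)\,w+\eta\,w^{e}+\mu(\ell_i)-F(\chi_2+\chi_3).\tag{3}$$

Here $w$ is her payoff from the provisional decision, and $w^e$ is her payoff from the price experiment, which we may imagine to be drawn in any case. The variables $\chi_2$ and $\chi_3$ indicate failure in Stages 2 and 3. All values of $Z$ lie in an interval of length $2H+(K-1)B+2F\le3F$.

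*Step 1: A false bid lowers $\eta\,\mathbb E[w^e]$ by at least $\gamma$, relative to bidding $t_i$.*

If another agent is drawn in the experiment, $i$'s bid is irrelevant. If $i$ is drawn, bidding $t_i$ is optimal for every $x$ and $\pi$. For a false bid there is an outcome $x$ with $v_i(x,b_i)\ne v_i(x,t_i)$, and a price $\pi$ strictly between these two integers. The triple $(i,x,\pi)$ is drawn with probability $1/(nH2^N)$, and the false bid then loses at least $\frac12$.

*Step 2: Comparison with error-free strategies.*

Let $s[\ell]$ be the strategy that bids $t_i$, reports level $\ell$, and always states and defends true permanents as in Lemma 1(a). It never fails. Suppose that $b_i$ is false. We claim:

- (i) If $\varphi\ge\delta$, then $s[1]$ earns at least $\gamma$ more than $s$.
- (ii) If $k<K$, then $s[k+1]$ earns at least $\gamma$ more than $s$.
- (iii) If $k=K$, then $s[K]$ earns at least $3\gamma/4$ more than $s$.

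In each case, the second term of (3) contributes a gain of at least $\gamma$ by Step 1. The first term falls by at most $2H=B$, however the opponents react. In case (i), the reward falls by at most $(K-1)B$, while expected fines fall by at least $\delta F=KB$. In case (ii), the reward rises by $B$ and fines do not rise. This proves (i) and (ii).

In case (iii) the reward is unchanged and $\chi_2=0$ under $s[K]$. It remains to compare $Y:=(1-\eta)w-F\chi_3$ under the two strategies. Let $w^*$ be $i$'s payoff from $g(t_i,\mathbf b_{-i})$.

Consider a play under $s$ in which no false claim is accepted in Stage 3. If some agent succeeds, the provisional decision is $g(b_i,\mathbf b_{-i})$, and $w\le w^*$ because $g$ is truthful. If nobody succeeds, then $i$ was called on and failed, and her fine $F\ge2H$ offsets any gain from the fallback. Either way, $Y\le(1-\eta)w^*$. On all other plays, $Y\le(1-\eta)w^*+2H$. By (2),

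$$\mathbb E_s[Y]\le(1-\eta)w^*+2H\sigma.$$

Under $s[K]$, either an earlier agent succeeds or $i$ does. Unless a false claim is accepted, the provisional decision is therefore $g(t_i,\mathbf b_{-i})$. Also $\chi_3=0$. Hence

$$\mathbb E_{s[K]}[Y]\ge(1-\eta)w^*-2H\sigma.$$

The total gain is at least $\gamma-4H\sigma\ge3\gamma/4$, which proves (iii).

*Step 3: The improvement step.*

Let $J$ be an integer to be chosen below. The algorithm reads $k$ from $s$ and simulates the Stage 2 test of $s$ independently $J$ times. Let $\hat\varphi$ be the observed frequency of failure. If $\hat\varphi>2\delta$, it outputs $s[1]$, which takes polynomial time to play.

Otherwise, for $M\in\mathbb F_q^{k\times k}$, let $c(M)$ be the value that $s$ states when tested on $M$. The algorithm draws independent uniform matrices $R_1,\dots,R_J\in\mathbb F_q^{k\times k}$. For each $h\le J$, let $P_h(M)$ be the value at $0$ of the polynomial of degree at most $k$ through the points

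$$\big(j,\ c(M+jR_h)\big),\qquad j=1,\dots,k+1.$$

Let $P(M)$ be the most frequent of $P_1(M),\dots,P_J(M)$, with ties broken by a fixed rule.

The algorithm outputs the strategy $s[\min\{k+1,K\}]$, with $P$ used in place of the permanent oracle after padding to order $k$. By Lemma 1(a), permanents of order at most $k$ suffice for its test. They also suffice for Stage 3, in which it is called on only if $k\ge K-1$. In both branches the output bids $t_i$.

*Step 4: The improvement step rarely errs.*

By Hoeffding's inequality, $|\hat\varphi-\varphi|<\delta$ except with probability $2e^{-2\delta^2J}$. Suppose this holds. If $\hat\varphi>2\delta$, then $\varphi>\delta$ and case (i) applies.

If $\hat\varphi\le2\delta$, then $\varphi<3\delta$. A wrong value $c(M)$ leads either to failure or to acceptance of a false claim. By Lemma 1(b), $c$ is therefore wrong on at most a fraction

$$\varphi+\frac{K^3}{q}\le4\delta=\frac1{4(K+1)}$$

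of all $k\times k$ matrices.

Fix $M$. Each $M+jR_h$ is uniform, so all $k+1$ values used for $P_h(M)$ are correct with probability at least $3/4$. In that event $P_h(M)=\operatorname{per}M$, because $z\mapsto\operatorname{per}(M+zR_h)$ has degree at most $k$. By Hoeffding's inequality, $P(M)\ne\operatorname{per}M$ with probability at most $e^{-J/8}$. So $P$ is correct on all matrices except with probability $q^{K^2}e^{-J/8}$. When it is correct on all matrices, the output is exactly $s[\min\{k+1,K\}]$, and case (ii) or (iii) applies.

Choose $J$ so that

$$\rho:=2e^{-2\delta^2J}+q^{K^2}e^{-J/8}\le\frac{\gamma}{12F}.$$

A polynomial $J$ suffices, since $1/\delta$, $K$, $\log q$ and $\log(F/\gamma)$ are polynomially bounded. With probability at least $1-\rho\ge1-2^{-N}$, the output earns at least $3\gamma/4$ more than $s$ against all strategies of the opponents. Otherwise it earns at most $3F$ less. The induced mixed strategy thus gains at least

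$$(1-\rho)\frac{3\gamma}{4}-3F\rho\ \ge\ \frac\gamma4\ >\ 0.\qquad\square$$

**Example 1 (Continuation)** Here $H=15$ and $B=30$. Suppose that bidder 2 bids truthfully and stays below level $K$, and ignore the price experiment. Bidder 1, of type $t''$, plans to bid $t'$ at a level $k<K-1$ whose test she passes. She would win West, which is worth 9 to her. The improvement step uses her own answers to pass the test at level $k+1$, and bids $t''$. She now wins East, worth 6, and collects 30 more in rewards. At level $K$ no further reward is available. There she must certify the VCG decision or be fined, and a false bid no longer helps. □

We can now answer the question of the introduction.

**Theorem 2** *Let $\alpha\in(0,1]$. If a randomized polynomial-time algorithm has expected welfare at least $\alpha\,\mathrm{OPT}$ on $\mathcal D$, then there is an algorithmic implementation of a $(1-2^{1-N})\alpha$-approximation. Conversely, every algorithmic implementation of an $\alpha$-approximation yields such an algorithm.*

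*Proof.* Let $g$ be the VCG mechanism, and let $f$ be the algorithm with zero payments. On inputs outside $\mathcal D$, let $f$ return the status quo if the algorithm exceeds its time bound or fails to return an outcome. Condition 2 of Definition 1 is Theorem 1(b).

For condition 1, suppose that no bid is false, so that $\mathbf b\in\mathcal D$. Condition on any history through Stage 3, before the coins of $f$ are drawn, in which no false claim was accepted in that stage. The provisional decision is either $g(\mathbf b)$, with welfare $\mathrm{OPT}(\mathbf t)$, or a fresh draw of $f(\mathbf b)$, with expected welfare at least $\alpha\,\mathrm{OPT}(\mathbf t)$. Welfare is never negative. So expected welfare is at least $(1-\sigma)(1-\eta)\alpha\,\mathrm{OPT}(\mathbf t)$, and $(1-\sigma)(1-\eta)\ge1-2^{1-N}$.

For the converse, apply the improvement step for each agent to the strategy that always sends the first available message, and simulate the mechanism. This takes polynomial time, and the simulated profile lies in $\prod_iD_i(t_i)$. □

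**Corollary 1** *Consider combinatorial auctions, or combinatorial public projects, with any number of agents whose monotone submodular valuations are given by circuits. For every $\varepsilon>0$, there is an algorithmic implementation of a $(1-1/e-\varepsilon)$-approximation. There is none of a $(1-1/e+\varepsilon)$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

*Proof.* With value queries, the ratio $1-1/e-\varepsilon/2$ is attained in polynomial time for auctions [23] and for public projects [17]. Pad $N$ so that $2^{1-N}\le\varepsilon/2$, and apply Theorem 2.

Beating $1-1/e$ by a constant is NP-hard for succinctly described submodular valuations, both in auctions [14] and in public projects, which include maximum coverage [11]. An algorithm with expected ratio $1-1/e+\varepsilon$ attains $1-1/e+\varepsilon/2$ with high probability by repetition. The converse in Theorem 2 completes the proof. □

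## 4 No Deficit and Participation

A mechanism has *no deficit* if the net transfers to the agents sum to at most zero on every play. Call a strategy *sincere* if it bids the agent's type and never fails. Every agent can play the sincere strategy $s[1]$ in polynomial time.

**Proposition 1** *With $\theta=0$, a sincere agent has nonnegative utility on every play. With $\theta=1$, the mechanism has no deficit, and a sincere agent has nonnegative utility whenever her level is at least the average level of the others.*

*Proof.* Any implemented decision, including the price experiment, has $0\le p_i\le v_i(x,b_i)$. A sincere agent thus has nonnegative payoff from it and pays no fine. Her transfer (1) is $\mu(\ell_i)\ge0$ if $\theta=0$. If $\theta=1$, it is $B\big(\ell_i-\frac1{n-1}\sum_{j\ne i}\ell_j\big)$. With $\theta=1$ the first two terms of (1) cancel when summed over agents, and all other payments go to the mediator. □

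In particular, with $\theta=1$, the rewards move no money if all agents report the same level. An agent who cannot conceive of anyone computing more than she does anticipates no loss from taking part. This parallels the anticipated participation constraint of [20].

The rewards grow linearly with the level and can exceed total welfare. Such growth is unavoidable for as long as a mechanism keeps the outcomes of an algorithm like the one in Example 1.

**Proposition 2** *Let $t',t''$ be types of agent $i$, and let $x',x''$ be outcomes with*

$$\kappa:=v_i(x'',t')-v_i(x',t')+v_i(x',t'')-v_i(x'',t'')>0.$$

*In any mechanism, let $s^0,\dots,s^{2r}$ be strategies such that $s^j$ dominates $s^{j-1}$ for type $t''$ when $j$ is odd, and for type $t'$ when $j$ is even. Suppose that, against some fixed strategies of the opponents, $s^j$ yields $x''$ for odd $j$ and $x'$ for even $j$. Then $i$'s expected net transfer under $s^{2r}$ exceeds that under $s^0$ by at least $r\kappa$.*

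*Proof.* Let $y^j$ be the expected net transfer under $s^j$. For odd $j$, dominance gives

$$v_i(x'',t'')+y^j\ge v_i(x',t'')+y^{j-1}\quad\text{and}\quad v_i(x',t')+y^{j+1}\ge v_i(x'',t')+y^j.$$

Adding these yields $y^{j+1}\ge y^{j-1}+\kappa$. Sum over odd $j$. □

In Example 1, $\kappa=1$. Since transfers in a finite mechanism are bounded, no such mechanism can reproduce that algorithm on all of $\prod_iD_i(t_i)$. It must eventually depart from it, as ours does at level $K$. If moreover no agent pays more than $H$ and there is no deficit, then net transfers lie in $[-H,(n-1)H]$, and $r\le nH/\kappa$. We do not know whether Theorem 2 can be obtained with both voluntary participation and no deficit.

Our results also show how permissive algorithmic implementation is. A sincere strategy below level $K$ is itself dominated. An agent who cannot afford the polynomial overhead of one more level may still gain from a false bid. Definition 1 tolerates both. By Theorem 2, no gap between mechanisms and algorithms for welfare can be proved from that definition alone, even if one insists on finite mechanisms, strict dominance and no deficit.

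## 5 Related Literature

The reward scheme is taken from Pram and Schipper [20]. This includes the use of levels that can be misreported in only one direction, the recursive worst-case reward, its financing by the other agents, and the use of VCG once levels are pooled. Our construction differs in three respects. First, their limits on reports are a primitive of the model, as under partial verification [12], whereas ours are enforced by tests. Second, they reward only the first agent to reveal the pooled level, whereas we reward every increment, because every false bid must be improvable. Third, they obtain conditionally dominant strategies, whereas we obtain the weaker concept of [4].

The closest result is that of Cai, Thomas and Weinberg [6], who supply approximate demand oracles as advice in a posted-price mechanism. Their mechanism needs only value queries and no rewards. With exact demand queries, the truthful approximation factor has since improved to $O((\log\log m)^2)$ [3] and, recently, to $O(\log\log m)$ [21]. Neither gives a constant. General reductions from mechanisms to algorithms exist for Bayesian incentive compatibility [10], while black-box reductions to truthful mechanisms are impossible in general [7].

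Letting agents help with the computation is an older idea. The second chance mechanism of Nisan and Ronen [18] lets them appeal the outcome of an algorithm. Its argument for truth-telling rests on assumptions about what agents know, rather than on dominance against all strategies. Daskalakis, Deckelbaum and Tzamos [8] observe that computationally unbounded bidders can prove the outcome of an intractable mechanism to a polynomial-time seller. Stage 3 uses this observation. It does not by itself give an efficient improvement step, since an agent with a false bid cannot be assumed able to produce such proofs. The tested levels close this gap.

The remaining tools are standard. The price experiment is that of Becker, DeGroot and Marschak [5], and mixing in a strict incentive with small probability is familiar from virtual implementation [1]. The self-correction in Step 3 is due to Lipton [15], and fixing its coins in advance follows Adleman [2]. Combining self-correction with expansion by minors to pass from one order of the permanent to the next is a known technique in complexity theory, used for instance by Impagliazzo and Wigderson [24].
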